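\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\bo}{\mathbf o}
\newcommand{\bt}{\mathbf t}
\newcommand{\wave}{e^{it\sqrt{-\Delta}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Orthonormal systems of waves in higher dimensions]{Maximal estimates for orthonormal systems of waves in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L05 (primary), 42B25 (secondary)}

\begin{abstract}
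We determine, up to the endpoint, the regularity required in the maximal estimate for waves with orthonormal data in dimensions $4\le d\le7$, for every Schatten exponent $\beta$. The threshold differs from the one conjectured by Kinoshita--Ko--Shiraki and Ko--Lee--Shiraki. We show that the corrected formula remains true for all $d\ge8$ when $\beta\ge6/5$ or $\beta-1\lesssim d^{-2}$, and that it fails for a range of intermediate $\beta$ when $d\ge14$. The main tool is a matrix version of the multilinear Kakeya inequality, which gives a broad--narrow decomposition with Schatten bounds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $d\ge2$, let $B_1$ be the unit ball of $\R^d$, and let $I=[0,1]$. Almost everywhere convergence of a half-wave to its initial datum is governed by the estimate
\[
\big\|\sup_{t\in I}|\wave f|\big\|_{L^q(B_1)}\lesssim\|f\|_{H^s}.
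\]
For $q=2$ it holds exactly when $s>\frac12$, by Cowling \cite{Co} and Walther \cite{Wa}. For $q>2$, Rogers and Villarroya \cite{RV} identified the threshold as
\[
s_d(q)=\max\Big\{\frac d2-\frac dq,\ \frac{d+1}4-\frac{d-1}{2q}\Big\}.
\]

\subsection{Extension to orthonormal systems}
Bez, Lee and Nakamura \cite{BLN} raised the convergence problem for infinitely many fermions. A self-adjoint state $\gamma_0$ in the Sobolev--Schatten class $\cC^{\beta,s}$ is described by an orthonormal system $(f_l)$ in $H^s(\R^d)$ and a real sequence $\lambda\in\ell^\beta$. Its density at time $t$ is $\rho_{\gamma(t)}=\sum_l\lambda_l|\wave f_l|^2$. The relevant maximal estimate is
\begin{equation}\label{main}
\Big\|\sup_{t\in I}\sum_l\lambda_l|\wave f_l|^2\Big\|_{L^{q/2}(B_1)}\lesssim\|\lambda\|_{\ell^\beta},
\end{equation}
uniformly over such systems. It is enough to consider $\lambda_l\ge0$.

Kinoshita, Ko and Shiraki \cite{KKS} proved that \eqref{main}, for any $q\ge2$, requires $s\ge s_d(2\beta)$. They conjectured that this is the threshold for $q=2\beta$. Ko, Lee and Shiraki \cite{KLS} proved the conjecture, apart from the endpoint, for $d=3$, for $d=2$ with $\beta\le2$, and for $d\ge4$ with $\beta\ge2$. For $d\ge4$ and $1<\beta<2$ they obtained the sufficient condition
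\begin{equation}\label{old}
s>\frac{d-1}2-\frac{d-2}{2\beta}.
\end{equation}
Their method is a Hilbert--Schmidt estimate, which corresponds to $\beta=2$. For the Schr\"odinger equation, Jeong, Ko and Shiraki \cite{JKS} recently found new necessary conditions in the range $1<\beta<2$.

\subsection{Main results}
Let $\beta'$ be the H\"older conjugate of $\beta$, and put
\[
\sigma_d(\beta)=\max\Big\{\frac d{2\beta'},\ \frac14+\frac{d-1}{2\beta'},\ \frac12+\frac{d-1}{4\beta'}\Big\}.
\]
The maximum of the first and third terms is $s_d(2\beta)$. The middle term exceeds both exactly when $2<\beta'<d-1$.

\subsubsection*{Optimal results for $4\le d\le7$}

\begin{theorem}\label{T1}
Let $4\le d\le7$, $1\le\beta\le\infty$ and $2\le q\le2\beta$. Then \eqref{main} holds if $s>\sigma_d(\beta)$ and fails if $s<\sigma_d(\beta)$.
\end{theorem}

\subsubsection*{Results for $d\ge8$}

\begin{theorem}\label{T2}
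Let $d\ge8$ and $2\le q\le2\beta$. Suppose that $\beta\ge\frac65$ or that $\beta'\ge\frac{d-1}2\lfloor\frac d2\rfloor$. Then \eqref{main} holds if $s>\sigma_d(\beta)$ and fails if $s<\sigma_d(\beta)$.
\end{theorem}

Applying \eqref{main} to the tail of the series, and Cowling's theorem to the remaining finitely many terms, gives pointwise convergence.

\begin{corollary}
Let $d$ and $\beta<\infty$ be as in Theorem \ref{T1} or \ref{T2}, and let $s>\sigma_d(\beta)$. For every self-adjoint $\gamma_0\in\cC^{\beta,s}$ we have $\rho_{\gamma(t)}\to\rho_{\gamma_0}$ almost everywhere as $t\to0$.
\end{corollary}

These theorems suggest that $\sigma_d(\beta)$ is always the threshold. That is false in high dimensions.

\begin{theorem}\label{T3}
Let $d\ge4$ and $q\ge2$. If \eqref{main} holds, then $s\ge\sigma_d(\beta)$ and
\begin{equation}\label{nec}
s\ge\frac12-\frac1{2j}+\frac{d-j}{2\beta'},\qquad j=3,\dots,d.
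\end{equation}
In particular, if $d\ge14$ and $12<\beta'<\frac{(d-1)(d+3)}{16}$, then \eqref{main} fails for some $s>\sigma_d(\beta)$.
\end{theorem}

Thus the conjecture of \cite{KKS,KLS} fails for every $d\ge4$, and the order $d^2$ in Theorem \ref{T2} is optimal. To describe the remaining range, write the infimum of the admissible $s$ in \eqref{main}, with $q=2\beta$, as
\[
\frac12+\frac{d-\kappa_d(p)}{2p},\qquad p=\beta'.
\]
In this notation \eqref{old} reads $\kappa_d(p)\ge2$. We obtain the true order of growth.

\begin{corollary}\label{C2}
For $d\ge4$ and $4\le p<\infty$,
\[
\min\Big\{\sqrt p,\frac{d+1}2\Big\}\le\kappa_d(p)\le\min\Big\{2\sqrt p+1,\frac{d+1}2\Big\}.
\]
\end{corollary}

We do not determine $\kappa_d(p)$ exactly when $d\ge8$ and $6<p<\frac{d-1}2\lfloor\frac d2\rfloor$. Nor do we treat the endpoint regularity or the sharp exponent for $q>2\beta$.

\subsection{Remarks on the proofs}
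The density is $|F|^2$ for a wave $F$ with values in a Hilbert space $\cH$. We use the broad--narrow method of Bourgain--Guth \cite{BG}, as developed for fractal estimates by Du--Zhang \cite{DZ} and Harris \cite{Ha}. The difficulty is that different components of $F$ can be narrow with respect to different subspaces. Proposition \ref{P:BN} separates them by a resolution of the identity of $\cH$, and bounds what is left in a Schatten class.

That proposition is a matrix counterpart of the theorem of Bennett--Carbery--Tao \cite{BCT}. As in Guth \cite{Gu}, we iterate a Loomis--Whitney inequality over scales, in a dual form related to \cite{CHV}; see \cite{BSW} for entropic quantum Loomis--Whitney inequalities. The operators attached to different tuples of directions do not commute. We handle this by sampling each of them only rarely, an idea familiar from entropy accumulation \cite{DFR}.

Together with decoupling, this proves the theorems for $d=4,5$ and for large $\beta'$. The exponents $\beta'=5,6$ need a further argument, which uses the energy flux through null hyperplanes (compare \cite{Ta}).

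\subsection*{Notation}
Throughout, $d\ge4$ and $n=d-1$. The Hilbert space $\cH$ is finite-dimensional, and no constant depends on it. For $h\in\cH$ we write $hh^*=\langle\cdot,h\rangle h$. Inequalities between operators are meant as quadratic forms, scalars stand for multiples of the identity, and $\cC^p$ is the Schatten class. By $X\lessapprox Y$ we mean $X\le C_\delta R^\delta Y$ for all $\delta>0$. In a factor $R^{C\epsilon}$, the constant $C$ does not depend on $\epsilon$.

\section{Preliminaries}

\subsection*{Null coordinates and rescaling}
Write $z=(u,y,v)\in\R\times\R^n\times\R$, and let $D=[1,2]\times[-\frac12,\frac12)^n$ and $D^+=[\frac12,4]\times[-1,1]^n$. For $f\in L^2(D^+;\cH)$ put
\[
Ef(z)=\int e^{i\sigma(v+y\cdot\omega+u|\omega|^2/2)}f(\sigma,\omega)\,d\sigma d\omega,\qquad\gamma(f)=\int ff^*\,d\sigma d\omega.
\]
Up to rotations and dilations, a half-wave of frequency $\sim1$ is a sum of $O(1)$ such functions. The ray associated with $\omega$ has direction $e(\omega)=(1,-\omega,|\omega|^2/2)$. Scalar $L^2$ inequalities yield operator inequalities when applied to $\langle f,h\rangle$. For example, $|Ef|^2\lesssim\|\gamma(f)\|$.

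A \emph{cap} is a dyadic subcube $\tau$ of $[-\frac12,\frac12)^n$, and $\omega_\tau$ is its center. Let
\[
\Lambda_{\omega,\alpha}z=\big(\alpha^2u,\ \alpha(y+u\omega),\ v+y\cdot\omega+u|\omega|^2/2\big).
\]
Then $\Lambda_{\omega',\alpha'}\Lambda_{\omega,\alpha}=\Lambda_{\omega+\alpha\omega',\alpha\alpha'}$. If $\tau$ has side $\alpha$, set $\Lambda_\tau=\Lambda_{\omega_\tau,\alpha}$. We say that $f$ lies over $2\tau$ if it is supported in $[\frac12,4]\times2\tau$. In that case $Ef=\alpha^{n/2}(Eg)\circ\Lambda_\tau$, with $g$ supported in $D^+$ and $\gamma(g)=\gamma(f)$. Moreover,
\begin{equation}\label{resc}
\int w|Ef|^2=\alpha^{-2}\int w^\tau|Eg|^2,\qquad w^\tau=w\circ\Lambda_\tau^{-1}.
\end{equation}

Let $\chi=c(1+|z|)^{-A}$ be a probability density with $A$ large, and put
\[
\chi_{\omega,\alpha,r}=(\alpha/r)^{d+1}\chi(r^{-1}\Lambda_{\omega,\alpha}\,\cdot),\qquad\chi_\tau=\chi_{\omega_\tau,\alpha,1}.
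\]
If $f$ lies over $2\tau$, we have the local constancy property $|Ef|^2\lesssim|Ef|^2*\chi_\tau$.

\subsection*{Wave packets}
Let $R$ be a power of $4$, and let $f$ be supported in $D$. Restrict $f$ to each cap $\vartheta$ of side $R^{-1/2}$, rescale, and expand in a Fourier series in $(\sigma\omega,\sigma)$. This gives
\[
Ef=\sum_Tc_T\phi_T,\qquad\phi_T(z)=R^{-n/4}(E\varphi)(\Lambda_\vartheta z-(0,l)).
\]
Here $T=(\vartheta,l)$, the point $l$ runs through a fixed lattice in $\R^d$, and $\varphi\in C_c^\infty(D^+)$ equals $1$ on $D$. The \emph{axis} of $T$ is the line through $z_T=\Lambda_\vartheta^{-1}(0,l)$ with direction $e(\omega_\vartheta)$.

For coefficients $c=(c_T)$ in $\cH$ and a set $\Omega$ of packets, write
\[
F_\Omega=\sum_{T\in\Omega}c_T\phi_T,\qquad\gamma_\Omega(c)=\sum_{T\in\Omega}c_Tc_T^*.
\]
We drop $\Omega$ when it is the set of all packets, and we identify a cap $\tau$ with the set $\{T:\vartheta\subset\tau\}$. The coefficients of $f$ satisfy $\gamma(c)\lesssim\gamma(f)$. Conversely, for arbitrary $c$ and $\Omega\subset\tau$, we have $F_\Omega=Eg$, where $g$ lies over $2\tau$ and $\gamma(g)\lesssim\gamma_\Omega(c)$.

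For dyadic $\alpha\in[R^{-1/2},1]$, an \emph{$\alpha$-block} is a set
\[
\Omega=\{T\in\tau:\Lambda_\tau z_T\in\{0\}\times Q\},
\]
where $\tau$ has side $\alpha$ and $Q\subset\R^d$ is a dyadic cube of side $R\alpha^2$. For $|u|\lesssim R$, its packets decay rapidly away from the plank $\Lambda_\tau^{-1}([-R\alpha^2,R\alpha^2]\times Q)$, which has dimensions $R\times R\alpha\times\dots\times R\alpha\times R\alpha^2$. If $\alpha'\le\alpha$, an $\alpha'$-block meets $O(1)$ $\alpha$-blocks, and an $\alpha$-block meets $O((\alpha/\alpha')^{C})$ $\alpha'$-blocks.

We will always have $\tr\gamma(c)\le R^{O(1)}$. Hence the contribution of a packet or block outside the $R^\delta$-dilate of its plank is smaller than any power of $R$. We omit such negligible terms.

\subsection*{Averages over planks}
For $w\ge0$ let
\[
\cA_b(w;\alpha,r)=\int_{[-2,2]^n}\|w*\chi_{\omega,\alpha,r}\|_b^b\,d\omega.
\]
Summing over the caps of side $\alpha$, we have $\alpha^n\sum_\tau\|w*\chi_\tau\|_b^b\lesssim\cA_b(w;\alpha,1)$. We call $w$ \emph{$d$-dimensional} if $\int_Bw\le r^d$ for every ball $B$ of radius $r\ge1$.

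\begin{lemma}\label{L:plank}
Let $w\ge0$, and let $\alpha\le1\le r$ denote dyadic numbers.
\begin{enumerate}[(i)]
\item $\cA_2(w;\alpha,1)\lesssim\alpha^2\sum_{r\le\alpha^{-2}}r\,\cA_2(w;1,r)$.
\item If $w$ is $d$-dimensional and $b\ge2$, then
\[
\cA_b(w;\alpha,r)\lesssim\log^b(2/\alpha)\,\alpha^{\min\{b,n\}}r^{1-b}\|w\|_1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\chi$ is dominated by a summable combination of translates of a Schwartz function $\psi\ge0$ with spectrum in the unit ball. So we may replace $\chi$ by $\psi$ in $\cA_b(w;\alpha,1)$. For $\zeta=(\zeta_u,\zeta_y,\zeta_v)$ put $P(\omega)=\zeta\cdot e(\omega)$. The Fourier transform of $\psi_{\omega,\alpha,1}$ vanishes at $\zeta$ unless $|\zeta|\lesssim1$, $|P(\omega)|\le\alpha^2$ and $|\nabla P(\omega)|\le\alpha$. If $|\zeta|\sim t\ge\alpha^2$, the set of such $\omega\in[-2,2]^n$ has measure
\[
\lesssim m(t):=\alpha^2t^{-1}\min\{1,\alpha/t\}^{n-2}.
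\]

To see this, we may assume $t\gg\alpha^2$. If $|\zeta_v|\gtrsim t$, then $P=P(\omega_0)+\zeta_v|\omega-\omega_0|^2/2$ with $|\omega_0|\lesssim1$. Thus $|\omega-\omega_0|\lesssim\min\{1,\alpha/t\}$, and $|\omega-\omega_0|^2$ lies in an interval of length $O(\alpha^2/t)$. Polar coordinates give the bound. If $|\zeta_v|\ll t$ and the set is nonempty, then $|\zeta_y|\sim t$, and one partial derivative of $P$ has size $t$ on the whole cube. Thus $t\lesssim\alpha$, and the measure is $O(\alpha^2/t)$.

Let $w_t$, $\alpha^2\le t\lesssim1$, be the Littlewood--Paley pieces of $w$, with all lower frequencies included in $w_{\alpha^2}$. Plancherel's theorem gives
\[
\int_{[-2,2]^n}\|w_t*\psi_{\omega,\alpha,1}\|_2^2\,d\omega\lesssim m(t)\|w_t\|_2^2.
\]
Since $|w_t|\lesssim w*\chi_{\omega,1,r}$ for $r\sim1/t$, part (i) follows by almost orthogonality. In (ii) we have $\|w_t\|_\infty\lesssim t$ and $\|w_t\|_2^2\lesssim t\|w\|_1$. So $w_t$ contributes at most a multiple of $t^{b-1}m(t)\|w\|_1\lesssim\alpha^{\min\{b,n\}}\|w\|_1$. This proves (ii) for $r=1$. For general $r$, apply it to the $d$-dimensional weight $rw(r\,\cdot)$.
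\end{proof}

\subsection*{Narrow decoupling}
Let $2\le k\le d/2$ be an integer. A set $V$ of caps of side $1/K$ is \emph{$k$-narrow} if some $k$-dimensional subspace of $\R^{d+1}$ comes within $K^{-2}$ of $e(\tau)$ for every $\tau\in V$. A $2$-narrow set has $O(1)$ elements, because the $O(K^{-2})$-neighborhood of a line meets the unit sphere in at most two sets of diameter $O(1/K)$.

For $k\ge3$ we use the following consequence of the decoupling theorem \cite{BD}; see \cite{Ha} and \cite[Theorem 7.1]{GLMX}. If $F_\tau=Ef_\tau$ is scalar-valued, $f_\tau$ lies over $2\tau$, and $b=\frac{2k}{k-2}$, then
\begin{equation}\label{dec}
\Big\|\sum_{\tau\in V}F_\tau\Big\|_{L^b(\chi(K^{-2}\cdot))}^2\le C_\epsilon K^\epsilon\sum_{\tau\in V}\|F_\tau\|_{L^b(\chi(K^{-2}\cdot))}^2.
\end{equation}
This also holds with $CK^{-2}$ in the definition of narrowness.

We need a weighted form of \eqref{dec}, analogous to an inequality of Carbery, Iliopoulou and Wang \cite{CIW}. For a probability measure $\pi$ let
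\[
\langle w\rangle_\pi=(w^{k/2}*\pi)^{2/k}.
\]

\begin{lemma}\label{L:dec}
Let $V$ be $k$-narrow, and let $F_\tau=Ef_\tau$ be $\cH$-valued with $f_\tau$ over $2\tau$. For $w\ge0$,
\[
\int w\Big|\sum_{\tau\in V}F_\tau\Big|^2\le C_{\epsilon,A}K^\epsilon\sum_{\tau\in V}\int\langle w\rangle_{\chi_\tau}|F_\tau|^2.
\]
\end{lemma}

\begin{proof}
Both sides are sums over the coordinates of $\cH$, so we may take $\cH=\mathbb C$. The case $k=2$ follows from local constancy, so let $k\ge3$. For a larger cap $\tau$, let $F_\tau$ be the sum over the members of $V$ inside it. Put
\[
I_\tau(\pi)=\int\langle w\rangle_\pi\,(|F_\tau|^b*\pi)^{2/b}.
\]
H\"older's inequality gives $I_\tau(\pi)\le I_\tau(\pi*\pi')$ for any probability measure $\pi'$.

Fix a large dyadic $K_0$, and let $\tau$ have side $\alpha\ge K_0/K$. Consider its subcaps $\tau'$ of side $\alpha/K_0$ that contain a member of $V$. After rescaling they form a narrow set, since $\alpha^{-2}K^{-2}\le K_0^{-2}$. Take $\pi'=\chi_{\omega_\tau,\alpha,K_0^2}$, with a decay exponent much larger than $A$. Then \eqref{dec} and Minkowski's inequality give
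\[
I_\tau(\pi)\le C_\epsilon K_0^\epsilon\sum_{\tau'}I_{\tau'}(\pi*\pi').
\]
Iterate this, starting from the Dirac mass, and use the triangle inequality for a last incomplete step. We get
\[
\int w\Big|\sum_{\tau\in V}F_\tau\Big|^2\lesssim K^{2\epsilon}\sum_{\tau\in V}I_\tau(\pi_\tau*\chi_\tau).
\]
Here $\pi_\tau$ is a convolution of $O(\log K)$ measures whose images under $\Lambda_\tau$ have bounded moments of order $A$. Hence $\pi_\tau*\chi_\tau\lesssim(\log 2K)^A\chi_\tau$.

Finally, local constancy gives $(|F_\tau|^b*\chi_\tau)^{2/b}\lesssim|F_\tau|^2*\chi'_\tau$, where $\chi'$ has decay exponent $2A/b$. By Jensen's inequality, $I_\tau(\chi_\tau)\lesssim\int\langle w\rangle_{\chi'_\tau}|F_\tau|^2$. As $A$ is arbitrary, the lemma follows.
\end{proof}

\section{A broad--narrow decomposition in Schatten classes}

Let $j=k+1$, and let $K\le M=2^m$ be dyadic. In this section $\tau$ denotes a cap of side $1/K$, $\theta$ a cap of side $1/M$, and $V$ a $k$-narrow set. We write $\theta\prec V$ if $\theta$ lies in a member of $V$.

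Starting from a cube $Q\subset\R^{d+1}$, divide each cube into $M^{d+1}$ equal \emph{children}, for $J$ generations. The cubes of the last generation are the \emph{leaves}. Suppose the children of $B$ have side $r$, and tile $e(\omega_\theta)^\perp$ by cubes of side $r$. A \emph{$\theta$-column} of $B$ is the set of children whose centers project into one tile.

Let an operator $a_{B,\theta}\ge0$ on $\cH$ be given for each cube $B$ of the tree and each $\theta$. We call this family \emph{transported}, with constant $C_0$, if for each $\theta$ and each $B$ that is not a leaf there are operators $a_\ell$, indexed by the $\theta$-columns of $B$, with
\begin{equation}\label{transp}
a_{x,\theta}\le a_\ell\quad(x\in\ell),\qquad\sum_\ell a_\ell\le C_0\,a_{B,\theta}.
\end{equation}

\begin{proposition}\label{P:BN}
Given $K$, $C_0$ and $\epsilon>0$, the following holds for all sufficiently large $M$. Let $(a_{B,\theta})$ be transported, with $a_{Q,\theta}\le\nu$ and $\sum_\theta\tr a_{Q,\theta}\le N$. For every leaf $B$ there are operators $S_{B,V}$ on $\cH$ with $\sum_VS_{B,V}^*S_{B,V}=1$, and operators $L_{B,\theta}:\cH\to\bigoplus_V\cH$ of norm at most $2$, such that
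\begin{equation}\label{BN1}
\Big|\sum_\theta h_\theta\Big|^2\le3\sum_V\Big|S_{B,V}\sum_{\theta\prec V}h_\theta\Big|^2+3\sum_\theta|h_\theta|^2+3\Big|\sum_\theta L_{B,\theta}h_\theta\Big|^2
\end{equation}
for all $h_\theta\in\cH$, and
\begin{equation}\label{BN2}
\sum_{B\ \mathrm{leaf}}\sum_\theta\tr\big(L_{B,\theta}a_{B,\theta}L_{B,\theta}^*\big)^{j'}\le CM^{\epsilon J}\nu^{j'-1}N.
\end{equation}
The constant $C$ depends only on $d,K,C_0,\epsilon$ and $M$.
\end{proposition}

We will apply the proposition to two kinds of families.

\begin{lemma}\label{L:ex}
The following families are transported, with $C_0$ independent of $M$.
\begin{enumerate}[(i)]
\item For each $\theta$, take lines with directions in $e(\theta)$, each carrying a positive operator. Let $a_{B,\theta}$ be the sum of these operators over the lines meeting the dilate $CB$, where $C\ge1$ is fixed.
\item Suppose the leaves have side at least $M$, and $F_\theta=Ef_\theta$ with $f_\theta$ over $2\theta$. For a cube $B$ with center $z_B$ and side $r$, let $a_{B,\theta}=a_r(F_\theta;z_B)$, where
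\[
a_r(F;z)=\int_{\R^d}(1+|x/r|^2)^{-d}(FF^*)(z+(0,x))\,dx.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), let $a_\ell$ be the sum over the lines meeting $Cx$ for some $x\in\ell$. Each line is counted in $O(1)$ columns.

In (ii), let $r\ge M$ and $|t|\lesssim Mr$. Translation of $F_\theta$ by $te(\omega_\theta)$ acts on a slice $u=\mathrm{const}$ as the multiplier $e^{it\sigma|\omega-\omega_\theta|^2/2}$, smoothly cut off near the support of $f_\theta$. Its derivatives of order $i$ are $O(r^i)$. By the Leibniz rule and duality, it is bounded on $L^2((1+|x/r|^2)^{\pm d}dx)$. Hence
\[
a_r(F_\theta;z+te(\omega_\theta)+O(r))\lesssim a_r(F_\theta;z).
\]
Now let $B$ have side $Mr$, and let $z_\ell$ be the point where the central line of the column $\ell$ meets the slice through $z_B$. Put $a_\ell=Ca_r(F_\theta;z_\ell)$. The points $z_\ell$ are $r$-separated and lie within $O(Mr)$ of $z_B$. So the sum of their weights is dominated by the weight of $B$, which gives \eqref{transp}.
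\end{proof}

\subsection*{A Loomis--Whitney inequality for operators}
Call $\bt=(\theta_1,\dots,\theta_j)$ \emph{transversal} if each $e(\omega_{\theta_i})$ has distance at least $K^{-2}$ from the span of the preceding ones.

For an operator $0\le W\le1$ and an integer $L\ge1$, let $P^L_y(W)$, $0\le y\le L$, be its spectral projection onto $(2^{-y-1},2^{-y}]$ if $y<L$, and onto $[0,2^{-L}]$ if $y=L$. Then
\begin{equation}\label{proj}
P^L_yWP^L_y\le2^{-y},\qquad\sum_y2^{-y}P^L_y\le2W+2^{-L}.
\end{equation}
We will use that the logarithm is operator monotone. We also use Jensen's operator inequality \cite{HP}: if $\mathsf E_y\ge0$, $\sum\mathsf E_y=1$ and $c_y>0$, then $\sum(\log c_y)\mathsf E_y\le\log\sum c_y\mathsf E_y$.

\begin{lemma}\label{L:LW}
Let $\bt$ be transversal. Let operators $W_x\ge0$, indexed by the children of a cube, satisfy $\sum_xW_x\le1$. There are operators $0\le H_{x,i}\le m$, $1\le i\le j$, such that
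\begin{align}
\sum_{x\in\ell}2^{-H_{x,i}}&\le C_K\quad\text{for every $\theta_i$-column $\ell$},\label{LW1}\\
\sum_{i=1}^jH_{x,i}&\le-\log_2(W_x+M^{-j})+\log_2\big(2(m+1)^j\big).\label{LW2}
\end{align}
\end{lemma}

\begin{proof}
Normalize so that the cube is centered at $0$ and the children have side $1$. Complete the vectors $e(\omega_{\theta_i})$ to a basis by an orthonormal basis of their orthogonal complement. Label a child $x$ by the integer parts $(x_1,\dots,x_{d+1})$ of the coordinates of its center. Then $|x_i|\le C_KM$, and each label belongs to $O(1)$ children. On a $\theta_i$-column, the entries other than $x_i$ take at most $C_K$ values.

Let $W(x_1,\dots,x_i)$ be the sum of $W_x$ over the children whose labels begin with $x_1,\dots,x_i$. For $y\in\{0,\dots,m\}^j$, define $\Sigma_0=1$ and
\[
\widetilde W_i=2^{y_1+\dots+y_{i-1}}\Sigma_{i-1}W(x_1,\dots,x_i)\Sigma_{i-1}^*,\qquad\Sigma_i=P^m_{y_i}(\widetilde W_i)\Sigma_{i-1}.
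\]
Thus $\Sigma_i$ depends only on the first $i$ entries of $x$ and $y$. By induction and \eqref{proj},
\[
\sum_{x_i}\widetilde W_i\le1,\qquad\Sigma_iW(x_1,\dots,x_i)\Sigma_i^*\le2^{-y_1-\dots-y_i}.
\]
The operators $\mathsf E_y=\Sigma_j^*\Sigma_j$ sum to $1$. Define $H_{x,i}$ by $2^{-H_{x,i}}=\sum_y2^{-y_i}\mathsf E_y$. By \eqref{proj},
\[
2^{-H_{x,i}}\le\sum_{y_1,\dots,y_{i-1}}\Sigma_{i-1}^*(2\widetilde W_i+M^{-1})\Sigma_{i-1}.
\]
Summing over $x_i$ gives \eqref{LW1}.

With $|y|=\sum y_i$, we also have $\Sigma_j(W_x+M^{-j})\Sigma_j^*\le2^{1-|y|}$. Equivalently, $2^{|y|}\mathsf E_y\le2(W_x+M^{-j})^{-1}$. Two applications of Jensen's inequality give
\[
\sum_iH_{x,i}\le\sum_y|y|\,\mathsf E_y\le\log_2\sum_y2^{|y|}\mathsf E_y,
\]
and \eqref{LW2} follows by operator monotonicity.
\end{proof}

\subsection*{Proof of Proposition \ref{P:BN}}
By homogeneity we take $\nu=1$. Put $\eta=M^{-n}$. Implicit constants in this proof may depend on $M$, but not on $J$.

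\emph{Step 1: duality.} We look for operators $\mathsf E_{B,V}\ge0$ with $\sum_V\mathsf E_{B,V}=1$ such that the positive parts
\[
b_{B,\theta}=\Big(a_{B,\theta}^{1/2}\Big(\sum_{V:\,\theta\not\prec V}\mathsf E_{B,V}-\eta\Big)a_{B,\theta}^{1/2}\Big)_+
\]
satisfy
\begin{equation}\label{bb}
\sum_{B,\theta}\tr b_{B,\theta}^{j'}\lesssim M^{\epsilon J}N.
\end{equation}

Let us check that this suffices. Put $S_{B,V}=\mathsf E_{B,V}^{1/2}$, and for fixed $B,\theta$ let $\mathcal Sh=(1_{\theta\not\prec V}S_{B,V}h)_V$. Omitting indices, $a^{1/2}\mathcal S^*\mathcal Sa^{1/2}\le\eta a+b$. So the map $(\eta^{1/2}a^{1/2}h,b^{1/2}h)\mapsto\mathcal Sa^{1/2}h$ is a contraction, and
\[
\mathcal Sa^{1/2}=\eta^{1/2}U_1a^{1/2}+U_2b^{1/2}
\]
with contractions $U_1,U_2$. Let $L=\mathcal S-\eta^{1/2}U_1$. Then $LaL^*=U_2bU_2^*$, which gives \eqref{BN2}. For \eqref{BN1}, apply the isometry $h\mapsto(S_{B,V}h)_V$ to $\sum h_\theta$ and recall that there are $M^n$ caps $\theta$.

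By duality and the minimax theorem, it is enough to prove \eqref{bb} when tested against one family $D_{B,\theta}\ge0$ with $\sum\tr D_{B,\theta}^j\le N$. The operators $\mathsf E_{B,V}$ may then depend on this family. Diagonalize $D_{B,\theta}$ and apply $a_{B,\theta}^{1/2}$ to its unit eigenvectors. After discarding zero terms, we get a finite list of vectors $h$. Each has a leaf $B(h)$, a cap $\theta(h)$ and an eigenvalue $\lambda_h>0$, and
\[
\sum_h\lambda_h^j\le N,\qquad\sum_{B(h)=B,\ \theta(h)=\theta}hh^*\le a_{B,\theta}.
\]
With $Z=\sum\lambda_h|h|^2$, it suffices to arrange that
\begin{equation}\label{goal}
\sum_h\lambda_h\sum_{V:\,\theta(h)\not\prec V}\langle\mathsf E_{B(h),V}h,h\rangle\le\eta Z+CM^{\epsilon J/2}N.
\end{equation}
If $J$ is bounded in terms of $M$, this is trivial, since $Z\le\sum(\lambda_h^j+|h|^{2j'})\lesssim N$. So we assume that $J$ is large.

\emph{Step 2: a resolution of the identity.} For a cube $B$ of the tree let
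\[
W_B=\sum_{B(h)\subset B}\lambda_h^j\,\frac{hh^*}{|h|^2}.
\]
Let $P_1$ be the spectral projection of $W_Q$ onto $[0,1]$. For $\Delta=2,4,\dots$, let $P_\Delta$ be the one onto $(\Delta/2,\Delta]$. Since $\tr W_Q\le N$, $a_{Q,\theta}\le1$ and $\tr a_{Q,\theta}\le N$,
\begin{equation}\label{top}
\tr(P_\Delta a_{Q,\theta})\le2N/\Delta.
\end{equation}

Let $\cI$ be the set of pairs $\iota=(\bt,i)$ with $\bt$ transversal and $1\le i\le j$. We may assume it is nonempty, since otherwise the set of all caps is narrow. An \emph{outcome} is an element $o$ of the disjoint union $\{0,\dots,jm\}\cup\cI\cup\{*\}$. Define functions of the outcome by
\[
y_0(o)=\begin{cases}o,&o\in\{0,\dots,jm\},\\0,&\text{otherwise},\end{cases}\qquad
\pi(o)=\begin{cases}|\cI|^{-1},&o\in\cI,\\1,&\text{otherwise},\end{cases}
\]
and $y_\iota(o)=m^2|\cI|\,1_{o=\iota}$. Note that $\sum_o\pi(o)=jm+3$.

A \emph{history} of length $g$ is a sequence $\bo=(\Delta,o_1,\dots,o_g)$. Let $Y_0$ and $Y_\iota$ be the sums of $y_0$ and $y_\iota$ along it, and let $\pi(\bo)$ be the product of the numbers $\pi(o_i)$. For $B$ of generation $g$ and $\bo$ of length $g$, we construct operators $\Sigma_{B,\bo}$ such that
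\begin{equation}\label{inv}
\sum_\bo\Sigma_{B,\bo}^*\Sigma_{B,\bo}=1,\qquad\Sigma_{B,\bo}W_B\Sigma_{B,\bo}^*\le\Delta\,\pi(\bo)2^{-Y_0}.
\end{equation}

Start with $\Sigma_{Q,(\Delta)}=P_\Delta$. Given $\Sigma_{B,\bo}$, put
\[
W_x'=\frac{\Sigma_{B,\bo}W_x\Sigma_{B,\bo}^*}{\Delta\,\pi(\bo)2^{-Y_0}}
\]
for the children $x$ of $B$. Their sum is at most $1$, so Lemma \ref{L:LW} provides operators $H_{x,\iota}$ for all $\iota\in\cI$. Set
\[
\mathsf E_o=\Big(1-\frac1m\Big)P^{jm}_o(W_x')\quad(0\le o\le jm),\qquad\mathsf E_\iota=\frac{H_{x,\iota}}{m^2|\cI|},\qquad\mathsf E_*=\frac1m-\sum_\iota\mathsf E_\iota.
\]
These operators are positive and sum to $1$, and $\mathsf E_o^{1/2}W_x'\mathsf E_o^{1/2}\le\pi(o)2^{-y_0(o)}$. Hence $\Sigma_{x,(\bo,o)}=\mathsf E_o^{1/2}\Sigma_{B,\bo}$ satisfies \eqref{inv}.

We also have $\sum_oy_0(o)\mathsf E_o\ge-\log_2(W'_x+M^{-j})-j-1$. Together with \eqref{LW2} and the definition of $y_\iota$, this gives
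\begin{equation}\label{means}
\sum_oy_\iota(o)\mathsf E_o=H_{x,\iota},\qquad\sum_o\Big(\sum_{i=1}^jy_{(\bt,i)}(o)-y_0(o)\Big)\mathsf E_o\le C_1\log m,
\end{equation}
where $C_1$ depends only on $j$.

\emph{Step 3: exceptional histories.} Each $h$ defines a probability measure
\[
\mathbb P_h(\bo)=|\Sigma_{B(h),\bo}h|^2/|h|^2
\]
on the histories of length $J$. Consider the conditions
\begin{gather}
\sum_{i=1}^jY_{(\bt,i)}\le Y_0+2C_1J\log m\quad\text{for every transversal }\bt,\label{good1}\\
2^{Y_0}\le(2jm+6)^J\Delta^2\lambda_h^{-j}.\label{good2}
\end{gather}
Given the past, the next outcome has law $\langle\mathsf E_oh',h'\rangle$ for some unit vector $h'$. By \eqref{means}, the increments of $\sum_iY_{(\bt,i)}-Y_0$ have conditional mean at most $C_1\log m$. They are also bounded in terms of $M$. Chebyshev's inequality for the martingale part shows that \eqref{good1} fails with probability $O(1/J)$.

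By \eqref{inv}, $\mathbb P_h(\bo)\le\lambda_h^{-j}\Delta\pi(\bo)2^{-Y_0}$. So \eqref{good2} fails with probability at most
\[
\sum_\bo\Delta^{-1}\pi(\bo)(2jm+6)^{-J}=2^{1-J}.
\]
As $J$ is large, both conditions hold with probability at least $1-\eta/2$.

Call $\theta$ \emph{rich} for $\bo$ if $jY_{(\bt,i)}>Y_0+2C_1J\log m$ for every $(\bt,i)\in\cI$ with $\theta_i=\theta$. If \eqref{good1} holds, no transversal tuple consists of rich caps. By greedy selection, the vectors $e(\omega_\theta)$ with $\theta$ rich then lie within $K^{-2}$ of a $k$-dimensional subspace. So the caps $\tau$ containing a rich $\theta$ form a narrow set $V(\bo)$. If \eqref{good1} fails, let $V(\bo)=\emptyset$. Define
\[
\mathsf E_{B,V}=\sum_{\bo:\,V(\bo)=V}\Sigma_{B,\bo}^*\Sigma_{B,\bo}.
\]
The pairs $(h,\bo)$ violating \eqref{good1} or \eqref{good2} contribute at most $\eta Z/2$ to \eqref{goal}. For every other contributing pair, $\theta(h)$ is not rich. Hence there is $\iota=(\bt,i)$ with $\theta_i=\theta(h)$ and
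\begin{equation}\label{poor}
1\le m^{C_2J}\Delta^{2/j}\lambda_h^{-1}2^{-Y_\iota},
\end{equation}
where $C_2$ depends only on $j$.

\emph{Step 4: transport.} Fix $\iota=(\bt,i)$ and $\theta=\theta_i$. We claim that, for some $t=t(M)\in(0,1)$,
\begin{equation}\label{flow}
\sum_{\theta(h)=\theta}\sum_\bo\lambda_h^{1-t}\Delta^{2t/j}2^{-tY_\iota}|\Sigma_{B(h),\bo}h|^2\lesssim Z^{1-t}\big((2C_KC_0)^JN\big)^t.
\end{equation}
At each step of the construction write $H=H_{x,\iota}$. For small $t$, \eqref{means} gives
\[
\sum_o2^{-ty_\iota(o)}\mathsf E_o\le1-(t\log2)H+O(t^2)\le2^{t(1-H)}.
\]
Thus $2^{-ty_\iota(o)/2}\mathsf E_o^{1/2}=U_o2^{t(1-H)/2}$, with $\sum_oU_o^*U_o\le1$. Consider the vector-valued entire function
\[
\Phi(\zeta)=\Big(\lambda_h^{(1-\zeta)/2}\Delta^{\zeta/j}\,U^{(J)}2^{\zeta(1-H^{(J)})/2}\cdots U^{(1)}2^{\zeta(1-H^{(1)})/2}P_\Delta h\Big)_{h,\bo},
\]
where $\theta(h)=\theta$, and $U^{(g)},H^{(g)}$ are the operators used at step $g$ on the way to $(B(h),\bo)$. The left side of \eqref{flow} is $\|\Phi(t)\|^2$.

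If $\operatorname{Re}\zeta=0$, then $\|\Phi(\zeta)\|^2\le Z$. Let $\operatorname{Re}\zeta=1$. For a fixed cube $B$, a fixed history and any operator $X$, \eqref{transp} and \eqref{LW1} give
\[
\sum_x\tr\big(2^{1-H_{x,\iota}}Xa_{x,\theta}X^*\big)\le2C_K\sum_\ell\tr(Xa_\ell X^*)\le2C_KC_0\tr(Xa_{B,\theta}X^*).
\]
Apply this from the leaves upward, with $X$ the product of the earlier factors. By \eqref{top} and $j\ge3$,
\[
\|\Phi(\zeta)\|^2\le(2C_KC_0)^J\sum_\Delta\Delta^{2/j}\tr(P_\Delta a_{Q,\theta})\lesssim(2C_KC_0)^JN.
\]
The three lines theorem proves \eqref{flow}.

By \eqref{poor}, \eqref{flow} and Young's inequality, the remaining pairs contribute at most
\[
\frac\eta2Z+C\big(2C_KC_0m^{C_2}\big)^JN
\]
to \eqref{goal}. For large $M=2^m$ we have $2C_KC_0m^{C_2}\le M^{\epsilon/2}$. This proves \eqref{goal}.\qed

\section{Proof of Theorems \ref{T1} and \ref{T2}}

The negative statements are part of Theorem \ref{T3}, which is proved in Section \ref{S:nec}. Here we prove the positive ones.

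\subsection{Reductions}
The theorems follow from a weighted estimate.

\begin{proposition}\label{P:w}
Let $0\le w\le1$ be $d$-dimensional and supported in a cube of side $R$. Then
\begin{equation}\label{west}
\int w|Ef|^2\lessapprox R^{1-\kappa/p}\|w\|_1^{1/p}\|\gamma(f)\|_{\cC^{p'}}
\end{equation}
for $f$ supported in $D$, in each of the following cases:
\begin{enumerate}[(i)]
\item $k+1\le p<\infty$ and $\kappa=\min\{k+1,\,1+\frac pk,\,\frac{d+1}2\}$, for an integer $2\le k\le d/2$;
\item $p\in\{5,6\}$, $p\le d-1$ and $\kappa=1+\frac p2$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Let $g=(\lambda_l^{1/2}g_l)_l$, where the finitely many $g_l$ are the frequency $\sim1$ projections of an orthonormal system in $L^2$, and $\|\lambda\|_{\ell^{p'}}=1$. Put $\rho^*=\sup_{0\le t\le R}|\wave g|^2$, so that $\rho^*\lesssim1$.

Let $U\subset\{|x|\le R\}$, and let $t(x)\in[0,R]$ be measurable. For a small constant $c$, the weight $w(z)=c\int_U1_{|z-(x,t(x))|\le1}\,dx$ is $d$-dimensional and at most $1$. Local constancy and \eqref{west}, applied to translates of the wave, give
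\[
\int_U\rho^*\lessapprox R^{1-\kappa/p}|U|^{1/p}.
\]
Summing over the $O(\log R)$ relevant level sets, we get $\|\rho^*\|_{L^{p'}(|x|\le R)}\lessapprox R^{1-\kappa/p}$. After scaling, this becomes
\begin{equation}\label{floc}
\Big\|\sup_{t\in I}\sum_l\lambda_l|\wave\mathcal P_Rf_l|^2\Big\|_{L^\beta(B_1)}\lessapprox R^{1+(d-\kappa)/p}\|\lambda\|_{\ell^\beta},\qquad\beta=p'.
\end{equation}
Here $(f_l)$ is orthonormal in $L^2$, and $\mathcal P_R$ is the Littlewood--Paley projection to $|\xi|\sim R$. For $\beta=1,2,\infty$, the estimate \eqref{floc} holds with the factors $R$, $R^{d/2}$, $R^d$ respectively, by \cite[Section 3.1]{KLS}.

For $4\le d\le7$ we obtain \eqref{floc} with $p=d-1$ and $\kappa=\frac{d+1}2$. This is case (i) with $k=2$ when $d=4,5$, and case (ii) when $d=6,7$. For $d\ge8$ we use (ii) with $p=6$, and (i) with $k=\lfloor d/2\rfloor$ and $p=k(d-1)/2$. In all these cases the factor is $R^{2\sigma_d(\beta)}$.

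Interpolating the linear map $\lambda\mapsto\sum\lambda_l|\wave\mathcal P_Rf_l|^2$, with values in $L^\beta_xL^\infty_t$, gives the same factor throughout the stated ranges. For $s>\sigma_d(\beta)$ we sum over dyadic $R$, using the triangle inequality in $L^{2\beta}_xL_t^\infty\ell^2$. The low frequencies are handled by Bessel's inequality, and $q<2\beta$ by H\"older's inequality.
\end{proof}

The lower bound in Corollary \ref{C2} follows in the same way from (i), with $k=\min\{\lfloor\sqrt p\rfloor,\lfloor d/2\rfloor\}$.

In proving \eqref{west} we may assume that $R$ is a power of $4$ and that $w$ is supported in $[-R,R]^{d+1}$. Since $|Ef|^2\lesssim\|\gamma(f)\|$, we may also assume $\|w\|_1\ge1$ and discard the eigenvalues of $\gamma(f)$ below $R^{-d-1}\|\gamma(f)\|_{\cC^{p'}}$. Splitting the rest of $\cH$ into $O(\log R)$ dyadic spectral subspaces, we reduce to the case
\begin{equation}\label{norm}
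\gamma(f)\le1,\qquad\tr\gamma(f)\le N,\qquad1\le N\le R^{O(1)},
\end{equation}
with $N^{1/p'}$ in place of $\|\gamma(f)\|_{\cC^{p'}}$.

\subsection{Proof of Proposition \ref{P:w} (i)}
We prove a more precise bound, which will also be used for (ii).

\begin{lemma}\label{L:it}
Let $2\le k\le d/2$ and $k+1\le p<\infty$. Let $0\le w\le1$ be supported in $[-R,R]^{d+1}$, and let $F=\sum c_T\phi_T$ with $\tr\gamma(c)\le N\le R^{O(1)}$. Suppose $\gamma_\Omega(c)\le\nu(\alpha)$ for every $\alpha$-block $\Omega$. Then, up to a negligible term,
\[
\Big(\int w|F|^2\Big)^p\lessapprox N^{p-1}\max_{R^{-1/2}\le\alpha\le1}R^p(R\alpha^2)^{-k-1}\alpha^2\nu(\alpha)\,\cA_{2p/k}(w;\alpha,1).
\]
\end{lemma}

Under \eqref{norm} we can take $\nu\sim1$. By Lemma \ref{L:plank} (ii), the maximum is
\[
\lessapprox\|w\|_1\max_\alpha R^{p-k-1}\alpha^{-2k+\min\{2p/k,\,n\}}=R^{p-\kappa}\|w\|_1,
\]
which proves (i).

\begin{proof}[Proof of Lemma \ref{L:it}]
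Given $\epsilon$, choose in turn a large decay exponent $A$, a large $K$, and a large power $M\ge K^2$ of $K$. Increasing $A$ only decreases $\cA_b$, up to a constant. Put $j=k+1$.

Let $\tau$ have side $\alpha$, and write $R'=R\alpha^2$ and $N_\tau=\tr\gamma_\tau(c)$. Let $W=\langle w\rangle_{\pi*\chi_\tau}$, where $\pi$ is the convolution of the kernels $\chi_{\tilde\tau}$ over some set of caps $\tilde\tau\supsetneq\tau$. We claim that
\begin{equation}\label{step}
\int W|F_\tau|^2\le C_\epsilon K^\epsilon\sum_{\tau'}\int\langle W\rangle_{\chi_{\tau'}}|F_{\tau'}|^2+C_MR^{C\epsilon}\mathcal B_\tau,
\end{equation}
where
\[
\mathcal B_\tau=R\,(R')^{-j/p}\Big(\alpha^{d+1}\nu(\alpha)\|w*\chi_\tau\|_{2p/k}^{2p/k}\Big)^{1/p}N_\tau^{1/p'}.
\]
Here $\tau'$ runs over the subcaps of sides $\alpha/K$ and $\alpha/M$. The sum is absent if $R'<M^2$.

Since $A$ is large, the region $|u|>R^{1+\epsilon}$ contributes negligibly. Rescale by \eqref{resc}, and let $G=\sum_\theta G_\theta$ be the rescaled $F_\tau$. By Young's inequality and $w\le1$,
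\[
\|W^\tau\|_p^p\le\alpha^{d+1}\|w*\chi_\tau\|_{2p/k}^{2p/k}.
\]
On a cube of side $O(R')$ in the region $|u|\lesssim R^\epsilon R'$, only $O(R^{C\epsilon})$ blocks contribute to $G$. If $R'<M^2$, then $|G|^2\lesssim R^{C\epsilon}\nu(\alpha)$ in this region, and the integral of $|G|^2$ over it is $O(R^\epsilon N_\tau)$. H\"older's inequality then gives \eqref{step}.

Let $R'\ge M^2$. Tile the region by cubes $Q$ of side $M^{J+1}\in[R',MR')$. On each of them apply Proposition \ref{P:BN} to the energies of the $G_\theta$ from Lemma \ref{L:ex} (ii), with leaves $B$ of side $M$. The block hypothesis and Plancherel's theorem give
\[
a_{Q,\theta}\lesssim R^{C\epsilon}\nu(\alpha),\qquad\sum_{Q,\theta}\tr a_{Q,\theta}\lesssim R^\epsilon N_\tau,\qquad\sum_{B,\theta}\tr a_{B,\theta}\lesssim R^\epsilon R'N_\tau.
\]
We integrate \eqref{BN1}, with $h_\theta=G_\theta(z)$, against $W^\tau1_B$, and sum over $B$.

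For the first term use Lemma \ref{L:dec}, with a kernel $\tilde\chi$ of faster decay. The resulting weights do not depend on $V$, so the operators $S_{B,V}$ disappear on summing over $V$. For a cap $\tau'$ of side $1/K$, the condition $M\ge K^2$ gives
\[
\langle W^\tau1_B\rangle_{\tilde\chi_{\tau'}}(z)\lesssim(1+\dist(z,B)/M)^{-d-2}\langle W^\tau\rangle_{\chi_{\tau'}}(z),
\]
with a constant independent of $K$ and $M$. Summing over $B$ produces the subcaps of side $\alpha/K$ in \eqref{step}. The second term produces those of side $\alpha/M$, by local constancy and Jensen's inequality.

For the third term put $m_{B,\theta}=\|L_{B,\theta}a_{B,\theta}L_{B,\theta}^*\|$. On $B$ we have $G_\theta G_\theta^*\lesssim_Ma_{B,\theta}$. So this term is
\[
\lesssim_M\sum_{B,\theta}\|W^\tau\|_{L^p(B)}m_{B,\theta}\lesssim_M\|W^\tau\|_p\|(m_{B,\theta})\|_{\ell^{p'}}.
\]
We have $\sum m_{B,\theta}\lesssim R^\epsilon R'N_\tau$, and \eqref{BN2} gives $\sum m_{B,\theta}^{j'}\lesssim R^{C\epsilon}\nu(\alpha)^{j'-1}N_\tau$. Interpolation yields
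\[
\|(m_{B,\theta})\|_{\ell^{p'}}\lesssim R^{C\epsilon}(R')^{1-j/p}\nu(\alpha)^{1/p}N_\tau^{1/p'}.
\]
Restoring the factor $\alpha^{-2}$ from \eqref{resc} proves \eqref{step}.

Now start from $\int w|F|^2\lesssim\int\langle w\rangle_\chi|F|^2$ and iterate \eqref{step}. The new weights are again of the allowed form. There are at most $\log_KR$ steps, and each cap is reached along at most $2^{\log_KR}$ chains. For large $K$ the accumulated factor is at most $R^{2\epsilon}$. Thus $\int w|F|^2\lesssim R^{C\epsilon}\sum_\tau\mathcal B_\tau$. H\"older's inequality over the caps of each size finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{P:w} (ii)}
We use induction on scales, in a class of weights that is stable under rescaling. Let $p\in\{5,6\}$ and $d\ge6$. Put
\[
[w]_R^p=\sum_{\alpha,r}\alpha^{-p}r^{p-1}\cA_p(w;\alpha,r),
\]
summed over dyadic $\alpha\le1\le r\le R\alpha^2$. This quantity is increasing in $w$ and in $R$. For $w_i\ge0$, and for the caps $\tau$ of side $\alpha$,
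\begin{equation}\label{wprop}
\sum_i[w_i]_R^p\le\Big[\sum_iw_i\Big]_R^p,\qquad\sum_\tau[w^\tau]_{R\alpha^2}^p\lesssim\alpha^{p+2}[w]_R^p.
\end{equation}
The second inequality follows from the identity
\[
\|w^\tau*\chi_{\omega,\alpha',r}\|_p^p=\alpha^{d+1}\|w*\chi_{\omega_\tau+\alpha\omega,\alpha\alpha',r}\|_p^p.
\]

Let $\varrho\ge0$ be the least number such that
\begin{equation}\label{ind}
\int w|Ef|^2\lessapprox R^{\frac12-\frac1p+\varrho}[w]_R\|\gamma(f)\|_{\cC^{p'}}
\end{equation}
for all $R\ge1$, all $w\ge0$ supported in a cube of side $R$, and all $f$ supported in $D^+$. It is finite, because $|Ef|^2\lesssim\|\gamma(f)\|$. If $w$ is $d$-dimensional and $p\le n$, then $[w]_R^p\lessapprox\|w\|_1$ by Lemma \ref{L:plank} (ii). So it suffices to show that $\varrho=0$.

\emph{Normalizations.} Split $D^+$ into products of a dyadic interval and a cube of side $\frac12$, and rescale. The computation behind \eqref{wprop} shows that we need only treat $f$ supported in $D$, with $R$ a power of $4$. By local constancy and translation invariance, we may replace $w$ by its averages on unit cubes. Dyadic pigeonholing then reduces matters to \eqref{norm} and $w=1_X$, where $X\subset[-R,R]^{d+1}$ is a nonempty union of unit cubes.

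For such $w$ we have $\cA_1(w;1,r)\sim|X|\lesssim[w]_R^p$. H\"older's inequality between the exponents $1$ and $p$ gives $r\cA_2(w;1,r)\lesssim[w]_R^p$ for $r\le R$. Lemma \ref{L:plank} (i), and H\"older's inequality between $2$ and $p$, then give
\begin{equation}\label{Ab}
\cA_b(w;\alpha,1)\lessapprox\alpha^b[w]_R^p,\qquad2\le b\le p,\quad\alpha\ge R^{-1/2}.
\end{equation}
Define $\mu$ by $\mu^pN=R^{p/2-1}[w]_R^p$. The desired bound is $\int w|Ef|^2\lessapprox\mu N$.

We record one consequence of \eqref{ind}. Let $c$ be any coefficients with $\gamma(c)\lesssim1$ and $\tr\gamma(c)\lesssim N$. Split each $\alpha$-block into $O(1)$ sets $\Omega$. Then
\begin{equation}\label{diag}
\sum_\Omega\int w|F_\Omega|^2\lessapprox(R\alpha^2)^\varrho\mu N.
\end{equation}
Indeed, after rescaling, each $F_\Omega$ is concentrated on $\lessapprox1$ cubes of side $R\alpha^2$. For a fixed cap, each cube is used $\lessapprox1$ times. Apply \eqref{ind} on these cubes, and then H\"older's inequality, \eqref{wprop} and $\sum\tr\gamma_\Omega(c)^{p'}\lesssim N$. The result is
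\[
\alpha^{-2}(R\alpha^2)^{\frac12-\frac1p+\varrho}\alpha^{1+\frac2p}[w]_RN^{1/p'}=(R\alpha^2)^\varrho\mu N.
\]

\emph{Splitting the coefficients.} Put
\[
t=\frac{p-3}{p-2},\qquad\nu(\alpha)=\alpha^{2+\frac1{2t}}\frac R\mu.
\]
Fix a small $\epsilon$. Choose $O_\epsilon(1)$ dyadic numbers $\alpha_1>\alpha_2>\cdots$, with $\alpha_1\sim R^{-2\epsilon}$ and $\alpha_{i+1}\ge R^{-\epsilon}\alpha_i$, ending at $R^{-1/2}$. The \emph{$i$-cells} are the elements of the common refinement of the partitions into $\alpha_1$-, \dots, $\alpha_i$-blocks. Each $\alpha_i$-block consists of $O_\epsilon(1)$ such cells.

Let $c^{(0)}$ be the wave packet coefficients of $f$. Given $c^{(i-1)}$ and an $i$-cell $\Omega$, let $P_\Omega$ be the spectral projection of $\gamma_\Omega(c^{(i-1)})$ onto $(\nu(\alpha_i),\infty)$. For $T\in\Omega$ set
\[
b_T^{(i)}=P_\Omega c_T^{(i-1)},\qquad c_T^{(i)}=c_T^{(i-1)}-b_T^{(i)}.
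\]
Then $\gamma_\Omega(b^{(i)})+\gamma_\Omega(c^{(i)})=\gamma_\Omega(c^{(i-1)})$ for the $i$-cells, and hence for all unions of them. We obtain
\[
c^{(0)}=c^{\mathrm{lo}}+\sum_ib^{(i)}.
\]
Every summand satisfies $\gamma\lesssim1$ and $\tr\gamma\lesssim N$. For an $i$-cell $\Omega$ we have $\gamma_\Omega(c^{\mathrm{lo}})\le\nu(\alpha_i)$, while all nonzero eigenvalues of $\gamma_\Omega(b^{(i)})$ exceed $\nu(\alpha_i)$.

\emph{Small eigenvalues.} For every dyadic $\alpha$ and every $\alpha$-block $\Omega$, we have $\gamma_\Omega(c^{\mathrm{lo}})\lesssim R^{C\epsilon}\nu(\alpha)$. Let $F^{\mathrm{lo}}=\sum c^{\mathrm{lo}}_T\phi_T$. Apply Lemma \ref{L:it} with $k=3$ and exponent $p-1$, and use \eqref{Ab} with $b=2(p-1)/3$. This gives
\[
\Big(\int w|F^{\mathrm{lo}}|^2\Big)^{p-1}\lesssim R^{C\epsilon}(\mu N)^{p-1}\max_\alpha R^{\frac p2-3}\alpha^{-4+\frac1{2t}+\frac{2(p-1)}3}.
\]
The expression under the maximum equals $1$ for $p=6$. For $p=5$ it equals $R^{-1/2}\alpha^{-7/12}\le1$. Hence
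\begin{equation}\label{low}
\int w|F^{\mathrm{lo}}|^2\lesssim R^{C\epsilon}\mu N.
\end{equation}

\emph{Large eigenvalues.} Fix $i$. Write $\alpha=\alpha_i$, $\nu=\nu(\alpha)$, $b=b^{(i)}$ and $F=\sum b_T\phi_T$, and let ``cell'' mean $i$-cell. Cover $X$ by a grid of cubes $B$ of side $r=R^{1+\epsilon}\alpha\le R$. Let $\mathbb T_B$ be the union of the cells containing a packet whose axis meets $3B$. The other packets are negligible on $B$, and all axes in $\mathbb T_B$ meet $CB$.

Choose $K$ large in terms of $\epsilon$, and let $M$ be a large power of $K$. Consider a cap $\tau$ of side $K^{-l}\ge R^{-\epsilon}$, and its subcaps $\theta$ of side $K^{-l}/M$. Map the axes of the packets in $\tau$ by $\Lambda_\tau$, and let them carry the operators $b_Tb_T^*$. Apply Proposition \ref{P:BN}, with $k=2$, to the family from Lemma \ref{L:ex} (i) with a large dilation constant. Use leaves of side $r$, and a root of side $O_M(R)$ containing all the points $\Lambda_\tau z_B$.

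Assign to $B$ the operators of the leaf containing $\Lambda_\tau z_B$. Each leaf is used $O(R^{C\epsilon})$ times. So \eqref{BN2} gives, for each $\theta$,
\begin{equation}\label{32}
\sum_B\tr\big(L_{B,\theta}\,\gamma_{\theta\cap\mathbb T_B}(b)\,L_{B,\theta}^*\big)^{3/2}\lesssim R^{C\epsilon}N.
\end{equation}

Now expand the last square in \eqref{BN1}. Since $2$-narrow sets have $O(1)$ elements and $\|L_{B,\theta}\|\le2$, we obtain
\begin{equation}\label{step2}
\int w|F_\tau|^2\le C_d\sum_{\tau'}\int w|F_{\tau'}|^2+3\sum_{4\theta\cap4\theta'=\emptyset}\ \sum_B|I_B(\theta,\theta')|.
\end{equation}
Here $\tau'$ runs over the subcaps that are $K$ or $M$ times smaller than $\tau$, and
\[
I_B(\theta,\theta')=\int_Bw\,\big\langle L_{B,\theta}F_{\theta\cap\mathbb T_B},\,L_{B,\theta'}F_{\theta'\cap\mathbb T_B}\big\rangle.
\]
Iterate \eqref{step2} until the caps have side less than $R^{-\epsilon}$. If $K^\epsilon\ge2C_d$, the accumulated factor is $O(R^{\epsilon^2})$. For a final cap $\tau$ we have $|F_\tau|^2\lessapprox\sum_\Omega|F_\Omega|^2$ on $X$, the sum being over its blocks. By \eqref{diag}, the final caps contribute
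\begin{equation}\label{narrow}
\lessapprox R^{\epsilon^2+(1-2\epsilon)\varrho}\mu N.
\end{equation}
There remain $O(R^{C\epsilon})$ pairs $(\theta,\theta')$. We claim that for each of them
\begin{equation}\label{cross}
\sum_B|I_B(\theta,\theta')|\lesssim R^{C\epsilon+(1-t/3)\varrho}\mu N.
\end{equation}

\begin{proof}[Schatten $3$ estimate $($proof of \eqref{cross}$)$]
Let $Y_B$ be the matrix with entries
\[
Y_B(T',T)=\int_Bw\,\phi_T\overline{\phi_{T'}},\qquad T\in\theta\cap\mathbb T_B,\quad T'\in\theta'\cap\mathbb T_B.
\]
Let $A_B$ and $A_B'$ be the matrices whose rows are the vectors $L_{B,\theta}b_T$ and $L_{B,\theta'}b_{T'}$. Then $I_B=\tr((A_B')^*Y_BA_B)$.

For large $R$ the side of $\theta$ exceeds $\alpha$, so $\theta\cap\mathbb T_B$ is a union of cells $\Omega$. For each of them, let $h$ run through an orthonormal basis of eigenvectors of $\gamma_\Omega(b)$ in its range. The corresponding eigenvalues $\lambda$ exceed $\nu$. The sequences
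\[
g_{\Omega,h}=\lambda^{-1/2}\big(1_\Omega(T)\langle b_T,h\rangle\big)_T
\]
are orthonormal, and their span contains the columns of $A_B$. Let $\Pi_B$ be the projection onto this span. By H\"older's inequality and \eqref{32},
\begin{equation}\label{holder}
\sum_B|I_B|\lesssim R^{C\epsilon}N^{2/3}\Big(\sum_B\|Y_B\Pi_B\|_{\cC^3}^3\Big)^{1/3}.
\end{equation}

We first bound the $\cC^p$ norms. The matrix $Y_B$ is a submatrix of the positive matrix $\mathbf Y=(\int_Bw\phi_T\overline{\phi_{T'}})_{T',T\in\mathbb T_B}$. For a matrix $A$ with rows $c_T$, we have $\tr(A^*\mathbf YA)=\int_Bw|\sum c_T\phi_T|^2$. By duality, \eqref{ind} at scale $r$, and \eqref{wprop},
\begin{equation}\label{Sp}
\sum_B\|Y_B\Pi_B\|_{\cC^p}^p\lessapprox r^{\frac p2-1+p\varrho}[w]_R^p\lesssim R^{C\epsilon+p\varrho}\alpha^{\frac p2-1}\mu^pN.
\end{equation}

We next bound the $\cC^2$ norms. On $X$, the wave $F_\Omega$ is negligible outside a slab
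\[
\big|v+y\cdot\omega_0+u|\omega_0|^2/2-\mathrm{const}\big|\le R^{1+\epsilon}\alpha^2,\qquad\omega_0\in\theta.
\]
Parametrize a hyperplane parallel to this slab by $(u,\,y+u\omega_0)$. On it, $Ef'$ is the Fourier transform of a measure carried by the image of the map
\[
(\sigma,\omega)\mapsto\sigma\big(|\omega-\omega_0|^2/2,\ \omega-\omega_0\big).
\]
For $\omega\ne\omega_0$ this map is injective, with Jacobian $\sigma^n|\omega-\omega_0|^2/2$. If $f'$ lies over $2\theta'$, then $|\omega-\omega_0|\gtrsim R^{-\epsilon}$ on its support. By Plancherel's theorem, the integral of $|Ef'|^2$ over the slab is then $O(R^{C\epsilon}R\alpha^2\|f'\|_2^2)$.

The scalar wave with coefficients $g_{\Omega,h}$ is $\lambda^{-1/2}\langle F_\Omega,h\rangle$. Duality, the Cauchy--Schwarz inequality and $w\le1$ therefore give
\[
|Y_Bg_{\Omega,h}|^2\lesssim R^{C\epsilon}\frac{R\alpha^2}\nu\int_Bw|\langle F_\Omega,h\rangle|^2.
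\]
Summing over $h$, $\Omega$ and $B$, and using \eqref{diag}, we get
\begin{equation}\label{S2}
\sum_B\|Y_B\Pi_B\|_{\cC^2}^2\lesssim R^{C\epsilon+\varrho}\alpha^{-\frac1{2t}}\mu^2N.
\end{equation}

Finally, $3=2t+p(1-t)$ and $(\frac p2-1)(1-t)=\frac12$. So the powers of $\alpha$ cancel when we interpolate \eqref{S2} and \eqref{Sp}:
\[
\sum_B\|Y_B\Pi_B\|_{\cC^3}^3\lesssim R^{C\epsilon+(3-t)\varrho}\mu^3N.
\]
With \eqref{holder}, this proves \eqref{cross}.
\end{proof}

Combining \eqref{low}, \eqref{narrow} and \eqref{cross} with the minimality of $\varrho$, we find
\[
\varrho\le\max\big\{(1-2\epsilon)\varrho+\epsilon^2,\ (1-t/3)\varrho+C\epsilon\big\}.
\]
In either case $\varrho\le C'\epsilon$. Letting $\epsilon\to0$ gives $\varrho=0$, which completes the proof of Proposition \ref{P:w}.\qed

\section{Proof of Theorem \ref{T3}}\label{S:nec}

The condition $s\ge s_d(2\beta)$ is proved in \cite[Section 2]{KKS}. For the other conditions we take one coherent profile in some variables and a full orthonormal family in the others. Products of this kind were used for the Schr\"odinger equation in \cite{JKS}. Our profiles are modeled on the examples of Dahlberg--Kenig \cite{DK} and Bourgain \cite{Bo}.

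Assume \eqref{main}. By H\"older's inequality we may take $q=2$. Let $A_1,\dots,A_N$ be disjoint subsets of $[0,1]^n\times[1,2]$, and put
\[
F_l(z)=|A_l|^{-1/2}\int_{A_l}e^{i(\sigma v+\eta\cdot y+u|\eta|^2/(2\sigma))}\,d\eta d\sigma.
\]
These are half-waves with disjoint spectra, whose data have $L^2$ norm $\sim1$. Let $c>0$ be small. Suppose that $X\subset\{|z|\le cR\}$ satisfies $|X|\sim R^d$, that a constant multiple of $1_X$ is $d$-dimensional, and that $|F_l|^2\gtrsim|A_l|$ on $X$. We claim that
\begin{equation}\label{test}
R^d\sum_l|A_l|\lessapprox R^{2s}N^{1/\beta}.
\end{equation}

For a unit vector $\mathbf e\in\R^{d+1}$, let $p_{\mathbf e}(z)=\int1_X(z+t\mathbf e)\,dt$. In polar coordinates,
\[
\int_{\mathbb S^d}\|p_{\mathbf e}\|_{L^2(\mathbf e^\perp)}^2\,d\mathbf e=2\iint_{X\times X}\frac{dz\,dz'}{|z-z'|^d}\lesssim|X|\log R.
\]
By the Cauchy--Schwarz inequality, there is an $\mathbf e$ within $\frac1{10}$ of the time direction such that the projection of $X$ along $\mathbf e$ has measure $\gtrsim R^d/\log R$.

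A Lorentz transformation of norm $O(1)$ makes $\mathbf e$ the time direction. It keeps the spectra disjoint and of frequency $\sim1$, and it changes the norms by bounded factors. Translate in time by $R/2$ and dilate by $R$, preserving $L^2$ norms. The resulting data are orthogonal in $H^s$, with norms $\sim R^s$. So \eqref{main} gives \eqref{test}.

\emph{A timelike hyperplane.} Take $A_l=[0,R^{-1/2}]\times Q_l$, where the cubes $Q_l$ have side $1/R$ and tile $[0,1]^{n-1}\times[1,2]$. Let
\[
X=\{|y_1|\le1,\ |z|\le cR\}.
\]
For $z\in X$ and large $R$, the phase varies by $O(c)$ on each $A_l$. We have $N=R^{d-1}$ and $\sum|A_l|=R^{-1/2}$. Thus \eqref{test} gives $s\ge\frac14+\frac{d-1}{2\beta'}$, and so $s\ge\sigma_d(\beta)$.

\emph{A lattice.} Let $3\le j\le d$ and $R=P^{2j}$, where $P$ is a large integer. Write $y=(y_1,y',y'')\in\R\times\R^{j-2}\times\R^{d-j}$, and split $\eta$ in the same way. Take
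\[
A_l=[0,R^{-1/2}]\times\Big(\big\{0,\tfrac1P,\dots,\tfrac{P-1}P\big\}+[0,\tfrac1R]\Big)^{j-2}\times Q_l\times[1,1+\tfrac1R],
\]
where the cubes $Q_l$ have side $1/R$ and tile $[0,1]^{d-j}$. Let
\[
X=\big\{|z|\le cR,\ |y_1|\le cR^{1/2},\ \dist\big((u,y'),\,4\pi P^2\Z\times2\pi P\Z^{j-2}\big)\le c\big\}.
\]
For $z\in X$, the phase on $A_l$ is constant modulo $2\pi$, up to $O(c)$. Also $|X|\sim R^{d+1/2}P^{-j}=R^d$. A ball of radius $r\ge1$ meets $X$ in a set of measure
\[
\lesssim\min\{r,P^j\}\Big(1+\frac r{P^2}\Big)\Big(1+\frac rP\Big)^{j-2}r^{d-j+1}\lesssim r^d,
\]
as one sees by treating $r\le P^2$ and $r>P^2$ separately. Here $N=R^{d-j}$ and $\sum|A_l|=R^{1-j-1/j}$. So \eqref{test} gives \eqref{nec}.

Finally, let $p=\beta'$ and write exponents in the form $\frac12+\frac{d-\kappa}{2p}$. Then \eqref{nec} corresponds to $\kappa=j+\frac pj$, and $\sigma_d(\beta)$ corresponds to $\kappa=\min\{p,1+\frac p2,\frac{d+1}2\}$. If $p>12$, then $3+\frac p3<1+\frac p2<p$. If $d\ge14$ and $p<\frac{(d-1)(d+3)}{16}$, an integer $j$ nearest to $\frac{d+1}4$ satisfies $j+\frac pj<\frac{d+1}2$. Minimizing over $j$ proves the last assertion of Theorem \ref{T3}. The choice $j=\lceil\sqrt p\rceil$ gives the upper bound in Corollary \ref{C2} when $3\le j\le d$; otherwise that bound follows from $s\ge\sigma_d(\beta)$.\qed

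\end{document}
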